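# On the merging time of envelope solitons in anharmonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The envelope solitons produced by the modulational instability of the zone-boundary mode are usually held to merge in a time proportional to $\epsilon^{-2}$, where $\epsilon$ is the energy density. We derive their energy exchange from the equations of motion of the infinite quartic Fermi-Pasta-Ulam chain, for symmetric bound states of any fixed number of overlapping solitons. We prove that the amplitudes drift at a rate proportional to $\epsilon^{3}$ up to times $\epsilon^{-3+\delta}$, for every $\delta>0$. The rate is given by an explicit formula without adjustable parameters. It is nonzero for almost all amplitudes, and it concentrates the soliton energy. For these states the $\epsilon^{-2}$ law therefore fails.

## I. Introduction

When the zone-boundary mode of a hard quartic Fermi-Pasta-Ulam (FPU) chain is excited, its energy does not flow directly to equipartition. Simulations [1–4] show that the mode first breaks into envelope solitons (ESs), which then slowly coalesce into a breather. Following the picture of soliton turbulence [5], Kosevich and Lepri [6] attributed the coalescence to the terms by which the envelope equation differs from the integrable nonlinear Schrödinger (NLS) equation. A Born estimate of the cross-section and a virial assumption on the velocities gave them a merging time proportional to $\epsilon^{-2}$, in line with the numerical data [2]. Later treatments [3,4] also rest on estimates and simulations.

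More is now known about the state from which the merging starts. Gelash *et al.* [7] found numerically that the statistics of the developed instability are reproduced by multi-soliton bound states of the NLS equation with random phases. The appropriate density is reached when all the solitons are centered at the same point, so that the state is even in space. Under the NLS equation such a state never merges, and the standard justification of that equation for the chain [8] covers only times of order $1/\epsilon$.

Perturbed NLS bound states and collisions have been studied formally and numerically [9,10]. Radiation damping by a Fermi golden rule [11] has been derived [12] and proved [13] for small oscillations around a *single* soliton of the cubic-quintic equation. To our knowledge, no rigorous law is available for the exchange of energy between overlapping solitons of comparable size.

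The aim of this paper is to prove such a law for the lattice itself. Section II computes the correction to the NLS equation, including a quintic term that the rotating wave approximation omits. The bound states are introduced in Section III, and the result is stated in Section IV. Section V shows that the emission amplitudes do not vanish. Sections VI–VIII control the radiation up to times $\epsilon^{-3+\delta}$ and derive the drift. The limits of the result, in particular for an infinitely extended gas, are discussed in Section IX.

## II. The envelope equation beyond the integrable approximation

We consider finite-energy motions of the infinite chain

$$
\mathcal H=\sum_n\Big[\tfrac12\dot u_n^2+\tfrac12r_n^2+\tfrac14r_n^4\Big],\qquad r_n=u_{n+1}-u_n. \tag{1}
$$

Put $\eta=h^2=3\epsilon$, $T=\eta t/4$ and $\tau=2t$. By the sampling theorem there is a unique $\Psi(\cdot,T)\in L^2(\mathbb R)$, with wavenumbers $|\xi|\le\pi/h$, such that

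$$
\dot u_n=(-1)^n\sqrt{2\epsilon}\,\mathrm{Im}\big[e^{i\tau}\Psi(hn,T)\big],\qquad
r_n=(-1)^n\sqrt{2\epsilon}\,\mathrm{Re}\big[e^{i\tau}\Psi(hn+\tfrac h2,T)\big]. \tag{2}
$$

The local energy density is $\epsilon|\Psi|^2$ to leading order, and $\|\Psi\|_{L^2}^2\le h\mathcal H/\epsilon$. The equations of motion are exactly equivalent to

$$
\Psi_T=-i\Lambda_h\Psi+\tfrac{16i}{3}e^{-i\tau}\,C\big[(\mathrm{Re}\,e^{i\tau}\Psi)^3\big]. \tag{3}
$$

Here $C=\cos(h\xi/2)$ and $\Lambda_h=8(1-C)/\eta=\xi^2-\eta\xi^4/48+\dots$ are Fourier multipliers. The square bracket denotes band-limited interpolation from the points $hn+h/2$.

For smooth $\Psi$ the bracket can be dropped and $C$ expanded, as will be justified in Section VI. The leading nonlinear term is

$$
2i|\Psi|^2\Psi+\tfrac{2i}3\big(e^{2i\tau}\Psi^3+3e^{-2i\tau}\Psi\bar\Psi^2+e^{-4i\tau}\bar\Psi^3\big).
$$

Since $d\tau/dT=8/\eta$, oscillating terms are removed order by order by adding their zero-mean primitives to the unknown. We take

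$$
\Psi=\psi+\eta\Big(\tfrac1{16}\psi_{xx}+\tfrac1{24}e^{2i\tau}\psi^3-\tfrac18e^{-2i\tau}\psi\bar\psi^2-\tfrac1{48}e^{-4i\tau}\bar\psi^3\Big)+\dots, \tag{4}
$$

where the linear term makes $\psi$ canonical to first order. Inserted into the oscillating terms, Eq. (4) leaves the mean

$$
\tfrac{i\eta}{18}\big(-\tfrac92+\tfrac32-9-\tfrac34\big)|\psi|^4\psi=-\tfrac{17i\eta}{24}|\psi|^4\psi .
$$

We continue to fifth order and *define* $\psi$ by the truncated inverse series. Then

$$
\psi_T=-i\Lambda_h\psi+\mathcal N(\psi)+O(\eta^5)=X(\psi)+\eta Y(\psi)+\eta^2Z(\psi)+O(\eta^3). \tag{5}
$$

The term $\mathcal N$ is a polynomial in $\psi,\bar\psi$ and their derivatives, all of whose monomials have degree at least three. The remainders involve finitely many derivatives of $\Psi$. The construction respects parity, phase rotations and time reversal, so that $Z(\bar\psi)=-\overline{Z(\psi)}$.

With $\rho=|\psi|^2$, the first two terms are $X=i(\psi_{xx}+2\rho\psi)$ and $Y=-i\,\delta H_1/\delta\bar\psi$, where

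$$
H_1=\int\Big(-\tfrac1{48}|\psi_{xx}|^2+\tfrac14\rho|\psi_x|^2+\tfrac18\rho_x^2+\tfrac{17}{72}\rho^3\Big)dx. \tag{6}
$$

As in Kodama's theory of normal forms [14], only part of $H_1$ breaks integrability. Let $P=\mathrm{Im}\,\bar\psi\psi_x$ and

$$
K_1=\int x\,(\mathrm{Im}\,\bar\psi_x\psi_{xx}-3\rho P)\,dx,\qquad K_2=\int P(x)\int_{-\infty}^x\rho(y)\,dy\,dx .
$$

The local conservation laws of the NLS equation $\psi_T=X$ give

$$
\dot K_1=\int\big(2|\psi_{xx}|^2-9\rho|\psi_x|^2-\tfrac32\rho_x^2+2\rho^3\big),\qquad \dot K_2=\int(\rho_x^2-\rho^3).
$$

Moreover, $Q=\int(|\psi_{xx}|^2-6\rho|\psi_x|^2-\rho_x^2+2\rho^3)$ is conserved. Comparing coefficients, we find

$$
H_1=\tfrac49\int|\psi|^6dx-\tfrac5{48}Q+\tfrac1{24}\dot K_1+\tfrac1{12}\dot K_2. \tag{7}
$$

From here on a dot denotes $d/dT$.

## III. Localized solutions: bound states of envelope solitons

We recall some standard facts [15]. Fix amplitudes $a_1>\dots>a_N>0$ and phases $\theta_j$. Starting from the unit matrix $D_0$, define

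$$
e_j=D_{j-1}(a_j)\begin{pmatrix}e^{(a_jx+i\theta_j)/2}\\ e^{-(a_jx+i\theta_j)/2}\end{pmatrix},\quad
R_j=\frac{2e_je_j^\dagger}{e_j^\dagger e_j}-1,\quad D_j(p)=(p-a_jR_j)D_{j-1}(p). \tag{8}
$$

The bound state is $S(x;a,\theta)=\sum_ja_j(R_j)_{12}$. Neither $S$ nor $D_N$ depends on the order in which the solitons are added.

The function $S$ solves the NLS equation when $\dot\theta_j=\omega_j\equiv a_j^2$. For $N=1$ it equals $ae^{i\theta}\,\mathrm{sech}\,ax$. In general $\int|S|^2=2\sum a_j$, so the $j$-th ES carries the energy $2a_j\sqrt{\epsilon/3}$.

The matrices $R_j$ are analytic in $(a,\theta)$. They tend exponentially to $\pm\sigma_3$ as $x\to\pm\infty$, uniformly for $\theta$ in a complex strip, and satisfy $R_j(-x)=-\sigma_3R_j(x)\sigma_3$. Thus $S$ is even and exponentially localized. Also $S(-\theta)=\overline{S(\theta)}$.

The pairs $(a_j,\theta_j)$ are action-angle variables for the form $\Omega(v,w)=\mathrm{Im}\int\bar vw$:

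$$
\Omega(\partial_{a_i}S,\partial_{\theta_j}S)=\delta_{ij},\qquad
\Omega(\partial_{a_i}S,\partial_{a_j}S)=\Omega(\partial_{\theta_i}S,\partial_{\theta_j}S)=0. \tag{9}
$$

We denote by $\Pi$ the $\Omega$-orthogonal projection onto the span of these $2N$ vectors.

Small waves on this background are built from

$$
(f_1,f_2)^{\mathsf T}=e^{i\xi x/2}D_N(i\xi)(1,0)^{\mathsf T},\qquad \Delta(\xi)=\prod_j(\xi^2+a_j^2).
$$

One has $(f_1f_2)_x=Sf_2^2-\bar Sf_1^2$, and the squares $f_i^2$ are invariant under $(x,\xi)\to(-x,-\xi)$. For every complex $c$, the function

$$
\big(ce^{-i\xi^2T}f_1^2-\bar ce^{i\xi^2T}\bar f_2^{\,2}\big)/\Delta \tag{10}
$$

solves the linearized equation $w_T=X'(S)w$. We introduce the real-linear operators

$$
U\varphi=\int\frac{\hat\varphi f_1^2-\overline{\hat\varphi f_2^2}}{\Delta}\frac{d\xi}{2\pi},\qquad
\widehat{Vw}(\xi)=\int\frac{\bar f_1^{\,2}w+\bar f_2^{\,2}\bar w}{\Delta}\,dx. \tag{11}
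$$

They are $\Omega$-adjoint, and they intertwine $\mathcal L=\omega\cdot\partial_\theta-X'(S)$ with $\omega\cdot\partial_\theta-i\partial_x^2$.

Kaup's closure theorem [16] states that $1-UV$ is the $\Omega$-orthogonal projection onto the $4N$ derivatives of the $N$-soliton solution with respect to its amplitudes, phases, positions and velocities. It also states that $V$ annihilates these derivatives. Those with respect to positions and velocities are odd in $x$. Hence, on even functions,

$$
UV=1-\Pi,\qquad V\Pi=0. \tag{12}
$$

By Eq. (8), $U$ and $V$ are finite sums of products of a multiplier $\xi^r/\Delta$, $r\le2N$, and a smooth coefficient that converges exponentially as $x\to\pm\infty$. The limits do not depend on $\theta$, and they vanish in the terms involving complex conjugation. Far from the origin, on either side, $U$ reduces to a multiplier of modulus one.

## IV. The merging law

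The bound state contains the harmonics $e^{im\cdot\theta}$ with $m\in\mathbb Z^N$ and $\sum m_j=1$. Such a harmonic lies inside the phonon band if $m\cdot\omega<0$. We then call $m$ an *open channel* and set $k_m=\sqrt{-m\cdot\omega}$. With $\langle\cdot\rangle_\theta$ denoting the average over the phases, define

$$
M_m=\frac1{\Delta(k_m)}\Big\langle e^{im\cdot\theta}\int|S|^4\,(f_1f_2)_x\big|_{\xi=k_m}dx\Big\rangle_\theta,\qquad
\Gamma_j(a)=-6\sum_{m\ \rm open}m_j\frac{|M_m|^2}{k_m}. \tag{13}
$$

We assume that, for some $c>0$,

$$
|m\cdot\omega|\ge c|m|^{-N}\quad\text{for all }m\ne0\text{ with }\textstyle\sum m_j\in\{0,1\}. \tag{14}
$$

This holds for almost every $a$. For $N=2$ it excludes only $a_2^2/a_1^2=l/(l+1)$ with integer $l$. The series in Eq. (13) then converges, because $M_m$ decays exponentially in $|m|$.

We write $A\prec B$ if $|A|\le C_\kappa\epsilon^{-\kappa}B$ for every $\kappa>0$, uniformly in time.

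**Theorem.** *Let $N\ge2$, let $a^0$ satisfy (14), and let $\theta^0$ be arbitrary. Fix an even Schwartz function $\chi$ and $0<\delta<1$. Start the chain (1) from the values (2) with $\Psi=S(\cdot\,;a^0,\theta^0)+\epsilon\chi$. For small $\epsilon$ there are parameters $a(t),\theta(t)$ such that, for $0\le t\le\epsilon^{-3+\delta}$,*

$$
\sup_x\big|\Psi-S(x;a(t),\theta(t))\big|\prec\epsilon, \tag{15}
$$

$$
a_j(t)-a_j^0-\Gamma_j(a^0)\,\epsilon^3t\ \prec\ \epsilon+\epsilon^{3+\delta/6}\,t. \tag{16}
$$

*For almost every $a^0$ at least one $M_m$ is nonzero. For $N=2$ the exceptional ratios $a_2^0/a_1^0$ form an at most countable set.*

Before proving the theorem, let us draw its consequences. Since $\sum m_j=1$ and $\sum m_ja_j^2=-k_m^2$, we have for almost all amplitudes

$$
\sum_j\Gamma_j=-6\sum_m\frac{|M_m|^2}{k_m}<0,\qquad \sum_ja_j^2\Gamma_j=6\sum_mk_m|M_m|^2>0. \tag{17}
$$

The ratio $\sum a_j^3/(\sum a_j)^3$, which equals one only for a single ES, therefore drifts upward. For any $0<\delta<1$, the time it needs to grow by $\epsilon^\delta$ is asymptotic to a positive constant times $\epsilon^{-3+\delta}$. At times of order $\epsilon^{-2}$ the amplitudes have changed only by an amount $\prec\epsilon$.

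For two solitons the open channels are $m=(-l,l+1)$ with $l\ge1$. Hence $\Gamma_1>0>\Gamma_2$ outside the exceptional set: the stronger ES grows at the expense of the weaker. For $a_2\ll a_1$ we shall find

$$
\Gamma_1\simeq\frac{8\pi^2}{3\cosh^2(\pi/2)}\,a_1^3a_2^4,\qquad \Gamma_2\simeq-2\Gamma_1. \tag{18}
$$

In this limit half of the energy lost by the weak ES is absorbed by the strong one, and half is radiated.

## V. The emission amplitudes

The source of the radiation will turn out to be $g=VY(S)=\sum_mg_me^{im\cdot\theta}$. We first relate it to $M_m$.

For any functional $K$ among those in Eq. (7), or $K_1$ and $K_2$, put $g^K=V(-i\,\delta K/\delta\bar\psi)$, evaluated at $S$. All these gradients are Schwartz functions. The derivative of $K$ along the wave (10) equals $2\,\mathrm{Re}[i\bar ce^{i\xi^2T}\hat g^K(\xi)]$.

Since (10) solves the linearized equation, passing from $K$ to $\dot K$ multiplies $\hat g_m^K$ by $i(\xi^2+m\cdot\omega)$. Therefore $g^Q=0$, while $\dot K_1$ and $\dot K_2$ contribute nothing at $\xi=\pm k_m$. Only the sextic term of Eq. (7) survives, and

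$$
\hat g_m(\pm k_m)=\tfrac{4i}3\,\overline{M_m}. \tag{19}
$$

To show that these numbers do not vanish identically, we take $N=2$, $a_1=1$, $m=(-l,l+1)$ and let $a_2\to0$. Phase invariance allows us to set $\theta_1=0$. In terms of $b=a_2e^{-i\theta_2}$, the average in Eq. (13) is $a_2^{l+1}$ times the coefficient of $b^{l+1}$.

We add the small soliton first and continue all quantities, including $\bar S$, analytically in $b$. The last denominator in Eq. (8) is

$$
2(1+a_2^2)\cosh x-4a_2\tanh (a_2x)\sinh x-2(b+a_2^2/b)\,\mathrm{sech}(a_2x).
$$

Its modulus exceeds $\cosh x$ for $a_2\le|b|\le1/4$ and small $a_2$. We may thus compute the coefficient on the circle $|b|=1/4$. There $f_1$, $f_2$ and $\bar S$ are bounded, and $|S|\le\mathrm{const}\,[\mathrm{sech}\,x+a_2^2\,\mathrm{sech}(a_2x)]$. The limit $a_2\to0$ can therefore be taken under the integral.

Put $z=1/(\cosh x-b)$, $\lambda=z\sinh x$, $E=1-b^2$ and $p=i\sqrt l$. In the limit, Eq. (8) gives $\rho=S\bar S=-bz+Ez^2$, $\Delta=l(l+1)$ and

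$$
f_1f_2=e^{px}(p^2-p\lambda+bz)(pb-pEz-b\lambda)=-W_x,
$$

$$
W=e^{px}\big[-b(1+p^2)+c_0z+2bp\lambda\big],\qquad c_0=p^2-b^2(1+p^2).
$$

Let $\{F\}$ be the coefficient of $b^{l+1}$ in $\int F\,dx$. Then

$$
\lim_{a_2\to0}M_m/a_2^{l+1}=-\{\rho^2W_{xx}\}/[l(l+1)].
$$

With $\mathcal D=b\partial_b$, the following two identities hold:

$$
(\rho_{xx}+6\rho^2-4\rho)_{xx}+3\mathcal D^2\rho=0,
$$

$$
W_{xxxx}+(12\rho-4)W_{xx}-4(p^3-p)W_x+3(\mathcal D+p^2-1)^2W=0 .
$$

They are suggested by the link between the NLS hierarchy and the Kadomtsev-Petviashvili equation [17]. Both are verified by substitution, using $z_x=-\lambda z$, $\lambda_x=\rho$, $\lambda^2=1+2bz-Ez^2$ and $\mathcal Dz=bz^2$.

Since $l+1=1-p^2$, the transpose of $\mathcal D+p^2-1$ inside the braces is $-\mathcal D$. Multiplying the second identity by $\rho$ and using the first, we obtain

$$
\{\rho^2W_{xx}\}=\tfrac23(p^3-p)\{\rho W_x\}. \tag{20}
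$$

The integrals $J_n=\int e^{px}z^ndx$ obey

$$
n(n+1)EJ_{n+2}=(n^2-p^2)J_n+n(2n+1)bJ_{n+1}.
$$

Integration by parts, followed by this recurrence, gives

$$
\begin{aligned}
\frac1p\int\rho W_x\,dx={}&b(1+p^2)(bJ_1-EJ_2)+c_0\big(\tfrac23EJ_3-\tfrac12bJ_2\big)\\
&+bp^2(EJ_2-2bJ_1)+2b(b^2J_2-2bEJ_3+E^2J_4)\\
={}&\tfrac13(1-p^2)\big[p^2+(1-p^2)b^2\big]J_1+\tfrac16b\big[2+p^2+(1-p^2)b^2\big]J_2 .
\end{aligned}
$$

Let $I_n$ be the value of $J_n$ at $b=0$. The coefficients of $b^j$ in $J_1$ and $J_2$ are $I_{j+1}$ and $(j+1)I_{j+2}$. For $p^2=-l$ the recurrence gives $I_{l+2}=I_l$. Thus $\{\rho W_x\}=p(l+1)I_l/2$, and

$$
\lim_{a_2\to0}\frac{M_{(-l,l+1)}}{a_2^{l+1}}=-\frac{l+1}3I_l,\qquad
I_l=\frac{2^{l-1}}{(l-1)!}\Big|\Gamma\Big(\frac{l+i\sqrt l}2\Big)\Big|^2>0, \tag{21}
$$

where $\Gamma$ without an index is Euler's function.

Cauchy's inequality on the same circle gives $|M_{(-l,l+1)}|\le\mathrm{const}\,(4a_2)^{l+1}$, uniformly in $l$. The channel $l=1$ therefore dominates. Equation (18) follows from $I_1=\pi/\cosh(\pi/2)$ and scaling.

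For general $N$, take $m=(-l,l+1,0,\dots,0)$. The amplitude $M_m$ is real-analytic on the convex set of ordered amplitudes with $\sqrt l\,a_1>\sqrt{l+1}\,a_2$. As $a_3,\dots,a_N\to0$, Eq. (8) shows that $S$ tends uniformly to the two-soliton state while staying bounded in $L^2$. The functions $f_i^2/\Delta$ also converge uniformly, up to a common sign. Hence $M_m$ tends, up to sign, to its two-soliton value, and it is not identically zero.

Its zeros thus have measure zero, and for $N=2$ they are isolated in the ratio $a_2/a_1$. Every $a$ belongs to these convex sets for large $l$. This proves the last two assertions of the theorem.

## VI. Separating the solitons from the radiation

Let $T_*=\frac34\epsilon^{-2+\delta}$ and $\zeta=\eta^{1-\delta/10}$, so that $\zeta^2T_*=O(\eta^{4\delta/5})$. We argue by continuity. Suppose that on $[0,T_1]\subset[0,T_*]$ there are continuous parameters, starting within $\zeta$ of $(a^0,\theta^0)$, with

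$$
\sup_x|\Psi-S|\le\zeta,\qquad |a-a^0|\le\eta^{\delta/2}. \tag{22}
$$

We shall improve both bounds uniformly in $T_1$. A function is called *negligible* if all its Sobolev norms are smaller than any power of $\eta$. It is *localized of size* $B$ if all its Schwartz seminorms are $\prec B$.

We first show that the modes far from the zone boundary stay empty. For this step we regard Eq. (3) as an equation on the points $hn+h/2$, each of weight $h$. Let $\Theta_K=\Theta(\xi/K)$, where $\Theta$ is a smooth even cutoff equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Put

$$
\mathcal M(K)=\sup_T\|(1-\Theta_K)\Psi\|_{L^2_x}+\sup_x\|(1-\Theta_K)\Psi\|_{L^2_T}.
$$

If the nonlinear term is written as $C(F'+F'')$, then for $K\ge1$

$$
\mathcal M(K)\prec\|(1-\Theta_K)\Psi(0)\|_{L^2}+\|F'\|_{L^1_TL^2_x}+K^{-1/2}\|F''\|_{L^1_xL^2_T}. \tag{23}
$$

This is the usual local smoothing estimate [18]. Indeed $|\Lambda_h'|\ge|\xi|$, so the change of variable $\xi\to\Lambda_h$ and Plancherel's theorem bound the free flow from $L^2$ to $L^\infty_xL^2_T$ by $\mathrm{const}\,K^{-1/2}$. That bound and its dual give every term except the $L^\infty_xL^2_T$ response to $F''$. For the latter, multiply by $e^{-T/T_*}$ and Fourier transform in time. At any frequency $\nu$ the resulting kernel is bounded by

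$$
\int_{K<|\xi|\le\pi/h}\frac{d\xi}{|\Lambda_h-\nu-i/T_*|}\prec K^{-1}.
$$

Now $1-\Theta_{7K}$ annihilates the nonlinear term evaluated at $\Theta_K\Psi$. By (22), the rest of the cube is bounded pointwise by $\mathrm{const}\,(\langle x\rangle^{-2}+\zeta^2)|(1-\Theta_K)\Psi|$, where $\langle x\rangle=\sqrt{1+x^2}$. For $K$ of order $\eta^{-\kappa}$ with small $\kappa>0$, the initial term in (23) is negligible. Up to that term,

$$
\mathcal M(7K)\prec(K^{-1/2}+\zeta^2T_*)\,\mathcal M(K).
$$

Energy conservation gives $\mathcal M=O(\eta^{-2})$, and each iteration gains a fixed power of $\eta$. Hence the part of $\Psi$ with $|\xi|>\eta^{-\kappa}$ is negligible for every $\kappa>0$, and all Sobolev norms of $\Psi$ are $\prec1$.

This justifies Eq. (5), with a remainder $\prec\eta^5$ and with $\Psi-\psi\prec\eta$ in every Sobolev norm. It also lets us replace $\Lambda_h$ by

$$
\Lambda=\xi^2+(\Lambda_h-\xi^2)\Theta(\sqrt h\,\xi).
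$$

This even symbol has $\Lambda''=2+O(h)$ and uniformly bounded higher derivatives.

By analyticity, phase harmonics with $|m|>\ln^2\eta$ are negligible, and we discard them. For the others, (14) and (22) give $|m\cdot\omega(a)|^{-1}\prec1$. Sums over $m$ and small divisors therefore cost only factors $\prec1$.

Write $\Pi Y(S)=F\cdot\partial_aS+G\cdot\partial_\theta S$. By Eq. (9), $F_j=\frac12\partial_{\theta_j}H_1(S)$ has zero mean. Set $\omega'=\langle G\rangle_\theta$, and take the zero-mean solutions of

$$
\omega\cdot\partial_\theta\alpha_j=F_j,\qquad \omega\cdot\partial_\theta\beta_j=G_j-\omega_j'+2a_j\alpha_j .
$$

Since $\mathcal L\partial_{\theta_j}S=0$ and $\mathcal L\partial_{a_j}S=-2a_j\partial_{\theta_j}S$, the correction $\tilde S=\alpha\cdot\partial_aS+\beta\cdot\partial_\theta S$ satisfies

$$
\mathcal L\tilde S=\Pi Y(S)-\omega'\cdot\partial_\theta S. \tag{24}
$$

By Eq. (9) and the implicit function theorem, we can adjust the parameters by amounts $\prec\zeta$ so that

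$$
\psi=S+\eta\tilde S+w,\qquad \Pi w=0 .
$$

The function $w$ is even. Interpolation with the Sobolev bounds shows that $w$ and all its derivatives are $\prec\zeta$ pointwise. Initially $a-a^0\prec\eta$, and $w$ is localized of size $\eta$ up to a negligible term.

With $\mu=(\dot a,\dot\theta-\omega-\eta\omega')$, Eq. (5) becomes

$$
w_T=X'(S)w-i(\Lambda+\partial_x^2)w+\mathcal N(w)+\eta(1-\Pi)Y(S)-\mu\cdot\partial_{a,\theta}(S+\eta\tilde S)+\dots
$$

Apart from the remainder of Eq. (5), the omitted terms contain a factor $S$ or $\tilde S$ and are at least quadratic in $(\eta,w)$. They are localized of size $\zeta^2$.

When the constraint $\Pi w=0$ is differentiated, the terms of first order in $w$ combine into $\Omega(w,\mathcal L\partial_{a,\theta}S)=0$. Hence

$$
\dot a\prec\zeta^2,\qquad \dot\theta-\omega-\eta\omega'\prec\zeta^2. \tag{25}
$$

This improves the second bound in (22).

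Finally, let $\varphi=Vw$, so that $w=U\varphi$. By the structure described after Eq. (12), $\partial_\theta V$ maps functions with bounded derivatives to localized ones. So does the commutator of $V$ with $i(\Lambda+\partial_x^2)/\eta$. The intertwining property then gives

$$
\varphi_T=-i\Lambda\varphi+\eta g+V\mathcal N(U\varphi)+(\dot a\cdot\partial_aV)U\varphi+\mathcal E. \tag{26}
$$

Here $\mathcal E$ is localized of size $\zeta^2$, up to a term $\prec\eta^5$ in every Sobolev norm.

## VII. The radiation field

The emitted waves fill a region whose length grows with $T$, and their wavenumbers drift with the amplitudes. To control their nonlinear interaction we use a norm that follows this drift.

Let $\ell=\eta^{-1+\delta/5}$. Both $T_*/\ell^2$ and $\zeta^2\ell^2$ are then bounded by positive powers of $\eta$. We introduce the windowed Fourier transform

$$
\mathcal Gv(y,\xi)=\ell^{-1}\int v(x)\,e^{-(x-y)^2/\ell^2}e^{-i\xi x}dx .
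$$

A *strip of slope* $L$ is a set $|\xi-k(y)|\le1/\ell$, where $k$ has Lipschitz constant at most $L/\ell^2$. Let $\|v\|_L$ be the infimum of $\sum c_i$ over all bounds $|\mathcal Gv|\le\sum c_i\mathbf 1_i$, with $c_i\ge0$ and $\mathbf 1_i$ the indicators of such strips. We write $v\in\mathcal A(B)$ if $v$ and each of its derivatives have norm $\prec B$, for some $L$ independent of $\eta$.

We use the following standard fact [19]. In units where $\ell=1$, the transform with any other Schwartz window is bounded by the convolution of $|\mathcal Gv|$ with a rapidly decreasing kernel. Since translates of strips are strips, a change of window costs only a constant. The norm has four properties, in which the constants may depend on $L$.

(a) Fourier inversion gives $\sup|v|\le\mathrm{const}\,\|v\|_L$. Horizontal strips give $\|v\|_L\le\mathrm{const}\int|\hat v|\le\mathrm{const}\,\|v\|_{H^1}$. Translations and complex conjugation preserve the norm.

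(b) The transform of a product, taken with the squared window, is a convolution in $\xi$. Convolving the strips around $k$ and $k'$ gives a strip of double width around $k+k'$. Thus $\|vv'\|_{L+L'}\le\mathrm{const}\,\|v\|_L\|v'\|_{L'}$.

For a coefficient $c(x)$ of $U$ or $V$, integration by parts gives $|\mathcal Gc|\le\mathrm{const}\,\langle\xi\rangle^{-2}\langle\ell\xi\rangle^{-1}$, so its norm is $O(\ln\ell)$. The multipliers $\xi^r/\Delta$ are convolutions with finite measures. Hence $U$, $V$ and likewise $\partial_aV$ preserve $\mathcal A(B)$.

(c) The free flow $e^{-is\Lambda}$ preserves $\mathcal A(B)$ for $|s|\le T_*$. Indeed, Taylor expansion of $\Lambda$ shows that it maps the Gaussian packet at $(y,\xi)$ to

$$
e^{i\xi x-is\Lambda(\xi)}\,\gamma_{s,\xi}\big([x-y-s\Lambda'(\xi)]/\ell\big), \tag{27}
$$

where $\gamma_{s,\xi}$ and $\ell^2\partial_s\gamma_{s,\xi}$ are bounded in the Schwartz class. Up to a change of window, the flow thus acts by the shear $y\to y+s\Lambda'(\xi)$. Since $T_*\ll\ell^2$, a sheared strip of slope $L$ is covered by a bounded number of strips of slope $2L$.

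(d) If $F(s)$ is localized of size $B$, then $v=\int_0^Te^{is\Lambda}F\,ds$ belongs to $\mathcal A(B\sqrt{T_*})$. Indeed $|\hat v|\prec BT_*$, and Plancherel's theorem in $s$ gives $\int|\hat v|^2|\Lambda'|\,d\xi\prec B^2T_*$. The same holds for all derivatives. Use the first bound for $|\xi|<T_*^{-1/2}$ and the Schwarz inequality elsewhere, then apply (a).

For the main source we need much more than (d), namely

$$
\varphi_g(T)\equiv\int_0^Te^{-i(T-s)\Lambda}g(a(s),\theta(s))\,ds\in\mathcal A(1). \tag{28}
$$

By (c), it suffices to treat $v=\int_0^Te^{is\Lambda}g_me^{im\cdot\theta}ds$. Its derivatives have the same form. Let $\nu(s)=m\cdot(\omega+\eta\omega')$, so that $\dot\nu\prec\zeta^2$. Equations (25) and (27) give

$$
\mathcal Gv=\ell^{-1}\int_0^TA(s)\exp\Big(i\int_0^s[\Lambda(\xi)+\nu]\Big)ds,
$$

$$
|A|+\frac{|\dot A|}{|\Lambda'|/\ell+\ell^{-2}}\prec\langle\xi\rangle^{-2}\Big\langle\frac{y+s\Lambda'(\xi)}\ell\Big\rangle^{-3}.
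$$

In particular, the total variation of $A$ is $\prec\langle\xi\rangle^{-2}$.

Where $|\Lambda(\xi)+\nu(0)|\ge|\nu(0)|/2$, one integration by parts yields $\mathcal Gv\prec\ell^{-1}\langle\xi\rangle^{-2}$. Horizontal strips cover this bound with total weight $\prec1$.

The remaining wavenumbers, if any, form two intervals on which $|\Lambda'|^{\pm1}\prec1$. Let $s_*$ be the point of $[0,T]$ closest to $-y/\Lambda'(\xi)$, and put $d(y,\xi)=\Lambda(\xi)+\nu(s_*)$. We absorb the phase due to $\nu(s)-\nu(s_*)$ into $A$. The total variation of $A$ remains $\prec1$, because $|\nu(s)-\nu(s_*)|\le|s-s_*|/\ell^2$. Estimating the integral both directly and by parts, we get

$$
\mathcal Gv\prec(1+\ell|d|)^{-1}.
$$

Moreover $\partial_yd\prec\zeta^2$ and $\partial_\xi d-\Lambda'\prec\zeta^2T_*$, since $|y|\le T|\Lambda'|$ whenever $s_*$ is an interior point. On each interval $d$ is therefore monotone in $\xi$. The minimizer $k(y)$ of $|d|$ has Lipschitz constant $\prec\zeta^2\ll\ell^{-2}$, and $|\xi-k(y)|\prec|d|$. Summing over the strips parallel to $k$ costs a factor $\ln\ell$. This proves (28).

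We now regard $a$, $\theta$ and $\mathcal E$ as given, and write Eq. (26) as $\varphi=\varphi_{\rm lin}+\mathcal T(\varphi)$. The operator $\mathcal T$ is the Duhamel integral of the two terms containing $U\varphi$. By (a)–(d) and (28), $\varphi_{\rm lin}\in\mathcal A(\eta)$, and $\mathcal T$ maps $\mathcal A(\eta)$ into $\mathcal A(\eta\zeta^2T_*)$. Every fixed iterate of

$$
\varphi^{(0)}=0,\qquad\varphi^{(r+1)}=\varphi_{\rm lin}+\mathcal T(\varphi^{(r)})
$$

thus belongs to $\mathcal A(\eta)$.

Both $U\varphi$ and $U\varphi^{(r)}$ are pointwise $\prec\zeta$, together with all their derivatives. If $q_0$ is the differential order of $\mathcal N$, it follows that

$$
\sup_T\|\varphi-\varphi^{(r+1)}\|_{H^q}\prec\zeta^2T_*\,\sup_T\|\varphi-\varphi^{(r)}\|_{H^{q+q_0}} .
$$

The loss of derivatives is harmless, because all Sobolev norms of $\varphi$ are already known to be $\prec1$. After a number of steps depending only on $\delta$, the difference is $\prec\eta^2$ in every Sobolev norm. Since $\zeta^2\sqrt{T_*}=O(\eta^{1+3\delta/10})$, we conclude that

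$$
\varphi-e^{-iT\Lambda}\varphi(0)-\eta\varphi_g\in\mathcal A(\eta^{1+3\delta/10}). \tag{29}
$$

In particular $w=U\varphi\prec\eta$, which improves the first bound in (22). Hence $T_1=T_*$, and (15) is proved.

## VIII. The drift of the amplitudes

We next determine the radiation near the solitons. By (25), times $T\le s_0\equiv\eta^{-1/3}$ contribute less than $\eta$ to the change of $a$, so let $T\ge s_0$.

The symbol $\Lambda$ vanishes at its only stationary point, $\xi=0$. For a Schwartz function $F$, the method of stationary phase therefore bounds $e^{-is\Lambda}F$ by $\mathrm{const}\,\langle x\rangle^2s^{-1/2}$, and its $s$-derivative by $\mathrm{const}\,\langle x\rangle^2s^{-3/2}$. The initial term in (29) is thus $\prec\eta^{7/6}\langle x\rangle^2$.

In (28), the part emitted earlier than $T-s_0$ can be integrated by parts against the phase $\int\nu$. It is $\prec(s_0^{-1/2}+\zeta^2\sqrt{T_*})\langle x\rangle^2$. In the rest we freeze $a$, let $\theta$ rotate with frequency $\omega$, and replace $\Lambda$ by $\xi^2$, at a cost $\prec\eta s_0^2$. The frozen integral extends to the infinite past with an error $\prec s_0^{-1/2}\langle x\rangle^2$.

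The outcome is $\Phi=\sum\Phi_me^{im\cdot\theta}$, where $i(m\cdot\omega-\partial_x^2)\Phi_m=g_m$. In the closed channels $\Phi_m$ decays at infinity. In the open ones it is the outgoing wave

$$
\Phi_m=\frac1{2k_m}\int e^{ik_m|x-y|}g_m(y)\,dy. \tag{30}
$$

Put $v=\psi-S$ and $v_*=\tilde S+U\Phi$. We have shown that $v-\eta v_*\prec\eta^{1+\delta/6}\langle x\rangle^2$, and the same holds for all derivatives. By Eqs. (12) and (24),

$$
\mathcal Lv_*=q\equiv Y(S)-\omega'\cdot\partial_\theta S. \tag{31}
$$

Write $\partial_j=\partial/\partial\theta_j$ and consider $\tilde a_j=a_j+\Omega(v,\partial_jS)$, which differs from $a_j$ by an amount $\prec\eta$. By Eq. (9),

$$
\dot{\tilde a}_j=\Omega(\psi_T,\partial_jS)+\Omega\big(v,(\dot a\cdot\partial_a+\dot\theta\cdot\partial_\theta)\partial_jS\big).
$$

We expand Eq. (5) around $S$. The term of order zero vanishes by Eq. (9), and the terms of first order in $v$ alone cancel because $\mathcal L\partial_jS=0$. Using (25), we are left with

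$$
\dot{\tilde a}_j-\eta F_j-\eta^2\mathcal F_j\prec\eta^{2+\delta/6}, \tag{32}
$$

$$
\mathcal F_j=\Omega\big(\tfrac12X''(v_*,v_*)+Y'v_*+Z(S),\partial_jS\big)+\Omega(v_*,\omega'\cdot\partial_\theta\partial_jS).
$$

The functions $F_j$ and $\mathcal F_j$ contain only harmonics with $\sum m_j=0$. After an integration by parts in $T$, their nonconstant harmonics contribute an amount $\prec\eta+\eta\zeta^2T_*\prec\eta$. Since $\langle F_j\rangle_\theta=0$, there is no drift at first order, that is, on the time scale $\epsilon^{-2}$.

The mean of $\mathcal F_j$ is a flux of wave action (cf. [20]). The term containing $Z$ is odd in $\theta$ by time reversal, so it drops out. Since $X$ and $Y$ are Hamiltonian, the forms $\Omega(Y'\cdot,\cdot)$ and $\Omega(X''(\cdot,\cdot),\cdot)$ are symmetric. With the localized potential $\mathcal P=X'(S)-i\partial_x^2$, the other terms equal

$$
\Omega(\partial_jq,v_*)+\tfrac12\Omega\big((\partial_j\mathcal P)v_*,v_*\big).
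$$

We integrate by parts in $\theta_j$ and use Eq. (31). With $v_m$ denoting the harmonics of $v_*$,

$$
\langle\mathcal F_j\rangle_\theta=-\big\langle\Omega\big((\omega\cdot\partial_\theta-i\partial_x^2)v_*,\partial_jv_*\big)\big\rangle_\theta
=-\sum_mm_j\Big[\mathrm{Im}\,\bar v_m\partial_xv_m\Big]_{x=-\infty}^{x=+\infty}.
$$

Only the open channels contribute. By Eq. (30) and the far-field form of $U$, each of them is asymptotic to a multiple of $e^{ik_m|x|}$ of modulus $|\hat g_m(k_m)|/2k_m$. Equation (19) then gives

$$
\langle\mathcal F_j\rangle_\theta=-\sum_{m\ \rm open}m_j\frac{|\hat g_m(k_m)|^2}{2k_m}=-\frac89\sum_{m\ \rm open}m_j\frac{|M_m|^2}{k_m}.
$$

The sum runs over the retained harmonics. Replacing $a$ by $a^0$ changes it by an amount $\prec\eta^{\delta/2}$, and the discarded harmonics can then be restored. Integrating (32) and using $\eta^2T=\frac{27}4\epsilon^3t$, we obtain (16). This completes the proof.

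## IX. The extended soliton gas

The theorem is not a complete theory of the localization process, for three reasons. First, the number of solitons is arbitrary but fixed as $\epsilon\to0$, so $\epsilon$ is the energy density of a finite excited region. Second, the state is even, and perturbations that break this symmetry can set the solitons in relative motion [9]. Third, the transfer is followed until it reaches the size $\epsilon^\delta$, with $\delta$ as small as one wishes. This fixes the rate and gives the lower bound $\epsilon^{-3+\delta}$ on the merging time, but we have not proved that the equation $da/dt=\epsilon^3\Gamma(a)$ holds until a single ES is left.

For a gas of moving solitons we can offer only a heuristic argument, which leads to the same exponent. Collisions occur at intervals of order $1/\epsilon$. At first order each transfers a fraction of order $\epsilon$ of the energy, with a sign that depends on the relative phase [10]. Like $F_j$, this transfer is a phase derivative and has zero mean. With random phases one then needs about $\epsilon^{-2}$ collisions, and hence a time $\epsilon^{-3}$. The estimate of Ref. [6] corresponds instead to $\epsilon^{-1}$ collisions.

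The result need not conflict with the existing simulations. The expansion parameter of an ES is $3\epsilon a^2$, and the uniform mode generates amplitudes up to $a=2$ [7]. At $\epsilon=0.033$, one of the values used in Ref. [6], this parameter is already about $0.4$, and it grows as the solitons merge. Equations (13) and (18) can be tested directly at lower energy densities.
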